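\documentclass[10pt,a4paper,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ca}{\mathcal}
\newcommand{\dc}{\mathbb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\src}{\mathfrak{s}}
\newcommand{\tgt}{\mathfrak{t}}
\newcommand{\ot}{\otimes}
\newcommand{\hto}{\nrightarrow}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Grph}{\mathsf{Grph}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Cmd}{\mathsf{Cmd}}
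\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\VMat}{\mathcal{V}\textrm{-}\mathbb{M}\mathsf{at}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Sweedler theory for double categories via equalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aravantinos-Sotiropoulos and Vasilakopoulou that, in a fibrant, braided monoidal closed and locally presentable double category, monads are enriched in comonads and modules in comodules, with tensors and cotensors and compatibly with the natural (op)fibrations. The six adjoint functors involved all come from one lifting theorem, which computes them as equalizers of cofree objects inside a single fibre. Presentability is needed only for the horizontal hom-categories. A separate example shows that the accessibility of horizontal composition has to be understood with a bound on its rank.
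\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A coalgebra $C$ \emph{measures} an algebra $A$ to an algebra $B$ when an algebra map from $A$ to the convolution algebra $\Hom(C,B)$ is given. Sweedler \cite{Swe} found a universal such coalgebra $P(A,B)$ inside the cofree coalgebra on $\Hom(A,B)$, and Batchelor \cite{Bat} found its counterpart $Q(M,N)$ for modules. These are the hom-objects of enrichments of monoids in comonoids and of modules in comodules, which exist over any locally presentable symmetric monoidal closed category \cite{HLVa,HLVb}. After Anel and Joyal \cite{AJ}, the functors surrounding such an enrichment are known as \emph{Sweedler theory}.

The passage to many objects, begun in \cite{Vas19}, replaces the monoidal category by a double category $\D$. Aravantinos-Sotiropoulos and Vasilakopoulou \cite[Thms.~3.4.12 and 4.2.4]{AV} obtain, for $\D$ fibrant, braided monoidal closed and locally presentable, tensored and cotensored enrichments along the dashed arrows of
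\[
\begin{tikzcd}[column sep=.6in]
\Mod(\D)\ar[r,"\textrm{fibration}"]\ar[d,dashed] & \Mnd(\D)\ar[r,"\textrm{fibration}"]\ar[d,dashed] & \D_0\ar[d,dashed] \\
\Comod(\D)\ar[r,"\textrm{opfibration}"'] & \Cmd(\D)\ar[r,"\textrm{opfibration}"'] & \D_0
\end{tikzcd}
\]
such that both squares are enriched fibrations. The substance of this is the existence of six adjoints: the enriched hom, the tensor and the internal hom of the base, once for monads and once for modules. In \cite{AV} each has its own argument, which shows that a certain functor preserves (co)cartesian liftings and that its restrictions to fibres are (co)continuous, and then applies an adjoint functor theorem. These arguments rest on a theory of parallel and fibred limits and on several monadicity results. More recently, local presentability of the total categories $\Mnd(\D)$ and $\Cmd(\D)$ has been studied in \cite{ATV}, with (co)modules left for future work.

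The present proof needs none of this theory. It starts from the fact that the morphisms between two (co)monads or (co)modules form an equalizer of sets of 2-cells. After transposition, each term of that equalizer is represented by a cofree object, and all these objects lie in the same fibre. Their equalizer in that fibre is the value of the desired adjoint. This is Theorem~\ref{thm:lift}. It applies without change to comonads, to comodules and to the opposites of monads and modules, and it asks for no preservation of limits, colimits or liftings by the given functor. The compatibility required of an enriched fibration is part of its conclusion. The resulting Theorem~\ref{thm:main} contains both theorems of \cite{AV}, and also identifies the source of the comodule $Q(M,N)$, which the proof there leaves undetermined.

The equalizer idea is classical for ordinary categories. It underlies the adjoint triangle and adjoint lifting theorems \cite{Dub,Joh}. Universal measuring coalgebras are presented as equalizers in \cite[\S3.5]{AJ} and \cite{MNP}, and \cite{LG} is closely related. Constructing adjoints fibrewise goes back, in this subject, to \cite{HLVb}, and our source of cofree objects is the argument of \cite{Por}. What we add is a version of the equalizer construction over a varying base, which turns out to be all that the double categorical theorem requires.

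One point about hypotheses needs care. In \cite[Def.~3.4.1]{AV}, composition with each horizontal 1-cell $M$ is asked to be accessible, with no condition on the rank, whereas the proofs use that it preserves filtered colimits \cite[Cor.~3.4.10, Prop.~4.1.18]{AV}. We allow $\lambda$-filtered colimits for any $\lambda$ independent of $M$, which includes the hypothesis used in those proofs. Some bound of this kind is unavoidable: if the rank may grow freely with $M$, then tensors can fail to exist (Proposition~\ref{prop:counter}).

\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes the setting and constructs the convolution actions. Section~\ref{sec:lift} proves the lifting theorem, and Section~\ref{sec:enrich} deduces the enrichments. Section~\ref{sec:rank}, which the proof does not use, contains the counterexample. No result of \cite{AV} is used in the proof of Theorem~\ref{thm:main}.

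\section{Preliminaries}\label{sec:prelim}

This section collects the definitions, two routine lemmas, and the standard facts that we quote.

For a functor $p\colon\ca E\to\ca B$, we write $\ca E_b$ for the fibre over $b$, and $\ca E_u(x,y)$ for the set of morphisms $x\to y$ over $u\colon px\to py$. Given also $p'\colon\ca E'\to\ca B'$, an adjunction $F\dashv R$ between $\ca E$ and $\ca E'$ \emph{lies over} an adjunction $F_0\dashv R_0$ between $\ca B$ and $\ca B'$ if $p$ and $p'$ commute with the left adjoints, with the right adjoints and with transposition. In other words, $(p,p')$ is a map of adjunctions \cite[\S IV.7]{ML}.

\subsection{Double categories, monads and modules}

A (pseudo) double category $\D$ has a category $\D_0$ of objects and vertical 1-cells, and a category $\D_1$ of horizontal 1-cells $M\colon X\hto Y$ and 2-cells. We write $\src,\tgt\colon\D_1\to\D_0$ for source and target, $1_X$ for horizontal units and $\odot$ for horizontal composition, whose constraints are suppressed. We call $\D$ \emph{fibrant} if
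\[
\pi=\langle\src,\tgt\rangle\colon\D_1\to\D_0\times\D_0
\]
is a fibration and an opfibration; either property implies the other \cite[Thm.~4.1]{Shu08}. The fibres of $\pi$ are the \emph{hom-categories} $\D(X,Y)$, and their morphisms are called \emph{globular}. The fibres of $\src$ and $\tgt$ are written ${}^X\D_1$ and $\D_1^Y$. The double category $\D^\op$ consists of $\D_0^\op$ and $\D_1^\op$; it is fibrant when $\D$ is.

A \emph{comonad} is a 1-cell $C\colon Z\hto Z$ with globular 2-cells $\delta\colon C\to C\odot C$ and $\epsilon\colon C\to1_Z$ that are coassociative and counital. A morphism of comonads is a 2-cell $\alpha$ with $\src\alpha=\tgt\alpha=f$, such that $\delta\alpha=(\alpha\odot\alpha)\delta$ and $\epsilon\alpha=1_f\epsilon$. A \emph{comodule} over $C$ is a 1-cell $K\colon V\hto Z$ with a coassociative and counital globular 2-cell $\gamma\colon K\to C\odot K$. A morphism of comodules is a comonad morphism $\alpha$ together with a 2-cell $\phi$, such that $\tgt\phi=\tgt\alpha$ and $\gamma\phi=(\alpha\odot\phi)\gamma$. This defines categories $\Cmd(\D)$ and $\Comod(\D)$. The categories of monads and modules are
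\[
\Mnd(\D)=\Cmd(\D^\op)^\op,\qquad\Mod(\D)=\Comod(\D^\op)^\op.
\]
By the \emph{projections} we mean the forgetful functors $\Comod(\D)\to\Cmd(\D)\to\D_0$ and $\Mod(\D)\to\Mnd(\D)\to\D_0$.

\subsection{Monoidal closed double categories}

In a \emph{braided monoidal} double category \cite{Shu10}, the categories $\D_0$ and $\D_1$ are braided monoidal with units $I$ and $1_I$, and $\src,\tgt$ are strict braided monoidal. Moreover, $\ot$ is a pseudo double functor, with natural globular isomorphisms
\[
\tau\colon(L'\odot L)\ot(M'\odot M)\to(L'\ot M')\odot(L\ot M),\qquad\tau_0\colon1_X\ot1_Y\to1_{X\ot Y},
\]
and the associator, unitors and braiding are vertical transformations, meaning that they commute with these isomorphisms. Following \cite[Def.~3.2.9]{AV}, $\D$ is \emph{closed} if $\D_0$ and $\D_1$ have internal homs $H$, and for each $M$ the adjunction $-\ot M\dashv H(M,-)$ lies over $-\ot\src M\dashv H(\src M,-)$ along $\src$, and over $-\ot\tgt M\dashv H(\tgt M,-)$ along $\tgt$. The lax double structure on $H$ which appears in that definition is determined by these data, and is recalled in the next proof.

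An \emph{action} of $\ca V^\op$ on $\ca A$, for $\ca V$ monoidal, is a functor $H\colon\ca V^\op\times\ca A\to\ca A$ with coherent natural isomorphisms $\chi\colon H(L,H(M,N))\to H(L\ot M,N)$ and $\nu\colon N\to H(I,N)$. Every internal hom is an action. The following is an instance of doctrinal adjunction \cite{Kel74}.

\begin{lem}\label{lem:conv}
Let $\D$ be a braided monoidal closed double category. Then $\Cmd(\D)$ and $\Comod(\D)$ inherit the braided monoidal structure of $\D_1$, and its internal hom lifts to actions
\[
H\colon\Cmd(\D)^\op\times\Mnd(\D)\to\Mnd(\D),\qquad H\colon\Comod(\D)^\op\times\Mod(\D)\to\Mod(\D).
\]
The projections preserve all this structure strictly.
\end{lem}

\begin{proof}
Write $\beta^\sharp\colon L\ot M\to N$ for the transpose of $\beta\colon L\to H(M,N)$. Since $\src$ and $\tgt$ commute with transposition, they commute with $H$, $\ev$, $\chi$ and $\nu$. Define globular 2-cells
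\[
h\colon H(M',N')\odot H(M,N)\to H(M'\odot M,N'\odot N),\qquad h_0\colon1_{H(X,Y)}\to H(1_X,1_Y)
\]
by $h^\sharp=(\ev\odot\ev)\tau$ and $h_0^\sharp=1_\ev\tau_0$. They are natural, and naturality of $\tau,\tau_0$ gives
\begin{equation}\label{eq:rule}
\bigl(h(\beta'\odot\beta)\bigr)^\sharp=(\beta'^\sharp\odot\beta^\sharp)\tau,\qquad(h_01_f)^\sharp=1_{f^\sharp}\tau_0.
\end{equation}
By \eqref{eq:rule}, the transposes of $h(h\odot\id)$ and $h(\id\odot h)$ are $\ev\odot\ev\odot\ev$ preceded by $(\tau\odot\id)\tau$ and by $(\id\odot\tau)\tau$. These agree because $\ot$ is a double functor. For the same reason $h(h_0\odot\id)$ and $h(\id\odot h_0)$ both transpose to $\ev$. So $H\colon\D^\op\times\D\to\D$ is a lax double functor.

Suppress the associator of $\ot$ and put $e=\chi^\sharp=\ev(\ev\ot\id)$. Then \eqref{eq:rule} gives
\begin{align*}
\bigl(\chi\,H(\id,h)\,h\bigr)^\sharp&=(e\odot e)\,\tau\,(\tau\ot\id), & \bigl(H(\tau,\id)\,h\,(\chi\odot\chi)\bigr)^\sharp&=(e\odot e)\,\tau\,(\id\ot\tau),\\
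\bigl(\chi\,H(\id,h_0)\,h_0\bigr)^\sharp&=1_e\,\tau_0\,(\tau_0\ot\id), & \bigl(H(\tau_0,\id)\,h_0\,1_\chi\bigr)^\sharp&=1_e\,\tau_0\,(\id\ot\tau_0).
\end{align*}
The two entries in each row agree, since the associator is a vertical transformation. Next, $\nu^\sharp$ is the right unitor $\rho$, so $h(\nu\odot\nu)$ and $h_01_\nu$ transpose to $(\rho\odot\rho)\tau$ and $1_\rho\tau_0$. Both equal $\rho$, since $\rho$ is a vertical transformation. Thus $\chi$ and $\nu$ are vertical transformations between lax double functors.

A lax double functor carries monads and modules to monads and modules, by composing the images of their structure maps with its own, and the components of a vertical transformation are then morphisms of monads and modules. Applied to $H,\chi,\nu$, this gives the actions. The dual statement, applied to $\ot$, the unit and their constraints, gives the braided monoidal structures. The coherence axioms hold because they hold in $\D_1$.
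\end{proof}

\subsection{Local presentability}

We use the following standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item An accessible category which is complete or cocomplete is locally presentable, and so is both complete and cocomplete \cite[Cor.~2.47]{AR}.
\item A functor between locally presentable categories has a right adjoint if it is cocontinuous \cite[Thm.~5.33]{Kel82}, and a left adjoint if it is continuous and accessible \cite[Thm.~1.66]{AR}.
\item Inserters and equifiers of accessible functors are accessible categories, with accessible forgetful functors \cite[Thm.~2.72, Lem.~2.76]{AR}.
\item Slices of a locally presentable category are locally presentable, as are its full reflective subcategories closed under filtered colimits \cite[Prop.~1.57, Thm.~1.39]{AR}.
\end{enumerate}

The first notion below is that of \cite[Def.~3.4.1]{AV}, with the bound discussed in the introduction. The second is all that our proof uses.

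\begin{defi}\label{def:lp}
A fibrant double category $\D$ is \emph{locally presentable} if $\D_0$ and $\D_1$ are locally presentable, $\src$ and $\tgt$ are cocontinuous right adjoints, and there is a regular cardinal $\lambda$ such that $-\odot M\colon{}^Y\D_1\to{}^X\D_1$ and $M\odot-\colon\D_1^X\to\D_1^Y$ preserve $\lambda$-filtered colimits for all $M\colon X\hto Y$.

It is \emph{hom-presentable} if every $\D(X,Y)$ is locally presentable and every composition functor $\D(Y,Z)\times\D(X,Y)\to\D(X,Z)$ is accessible.
\end{defi}

\begin{lem}\label{lem:hom}
Every locally presentable double category is hom-presentable.
\end{lem}

\begin{proof}
By (L2), $\pi$ has a right adjoint, so the comma category $\pi\downarrow(X,Y)$ is a slice of $\D_1$. Consider its full subcategory of pairs $(M,u)$ with $u$ invertible. This is equivalent to $\D(X,Y)$, is reflective by means of cocartesian liftings, and is closed under filtered colimits because $\pi$ preserves them. By (L4), $\D(X,Y)$ is locally presentable, and its filtered colimits are colimits in $\D_1$.

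Now take a cocone under a non-empty diagram in one of the categories $\D(X,Y)\subseteq{}^X\D_1\subseteq\D_1$. If it is a colimit in a larger one, then it is a colimit in the given one, since the relevant boundaries of a comparison 2-cell are forced to be identities. So a $\lambda$-filtered colimit in $\D(Y,Z)$ is a colimit in ${}^Y\D_1$, and its image under $-\odot M$ is a colimit in ${}^X\D_1$, hence in $\D(X,Z)$. The same holds for $M\odot-$. A functor that preserves $\lambda$-filtered colimits in each variable preserves them jointly.
\end{proof}

\subsection{Actions and enriched fibrations}

The passage from actions to enrichments is due to Gordon--Power and Janelidze--Kelly, see \cite{JK}. We quote it in the form of \cite[Prop.~7 and Rem.~3]{LV}.

\begin{prop}\label{prop:action}
Let $\ca V$ be braided monoidal closed, and let $H$ be an action of $\ca V^\op$ on $\ca A$ with natural bijections
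\[
\ca A(K\triangleright M,N)\cong\ca A(M,H(K,N))\cong\ca V(K,Q(M,N)).
\]
Then $\ca A$ underlies a $\ca V$-category with hom-objects $Q(M,N)$, tensors $K\triangleright M$ and cotensors $H(K,N)$. Its identities are the transposes of $\nu$. Its composition is, up to the braiding, the transpose of the following composite of two universal maps and $\chi$:
\begin{equation}\label{eq:comp}
L\to H\bigl(Q(L,M),M\bigr)\to H\bigl(Q(L,M),H(Q(M,N),N)\bigr)\xrightarrow{\chi}H\bigl(Q(L,M)\ot Q(M,N),N\bigr).
\end{equation}
\end{prop}

Without the braiding, \eqref{eq:comp} gives the composition of a $\ca V$-enrichment of $\ca A^\op$.

An opfibration $q\colon\ca V\to\ca W$ is \emph{monoidal} if it is a strict monoidal functor and the tensor product of $\ca V$ preserves cocartesian morphisms. A fibration $\ca A\to\ca X$ is \emph{enriched} in $q$ if $\ca A^\op$ is enriched in $\ca V$ and $\ca X^\op$ in $\ca W$, in such a way that $q$ carries the hom functor, composition and identities of the first enrichment to those of the second; see \cite{Vas18} and \cite[Defs.~2.3.8, 2.3.9]{AV}.

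\section{Lifting adjunctions}\label{sec:lift}

We now isolate what comonads and comodules have in common, and prove the lifting theorem at that level. Monads and modules are then covered by passing to $\D^\op$.

\subsection{Covarieties}

Let $q\colon\ca G\to\ca B$ be an opfibration. An endofunctor $T$ of $\ca G$ is \emph{over} $\ca B$ if $qT=q$.

\begin{defi}\label{def:cov}
Fix endofunctors $T_1,\dots,T_n$ over $\ca B$. A \emph{coalgebra} is an object $x\in\ca G$ with morphisms $\gamma_i\colon x\to T_ix$ in its fibre. A \emph{homomorphism} is any morphism $f$ of $\ca G$ with $\gamma_if=(T_if)\gamma_i$ for all $i$. An \emph{equation} consists of an endofunctor $S$ over $\ca B$ and, for each coalgebra $x$, two morphisms $\alpha_x,\beta_x\colon x\to Sx$ in its fibre, natural with respect to homomorphisms. A \emph{covariety} over $q$ is the full subcategory $\ca E$ of coalgebras satisfying $\alpha_x=\beta_x$ for a given finite set of equations.

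We write $U\colon\ca E\to\ca G$ for the forgetful functor and $p=qU$. We call $\ca E$ \emph{admissible} if, for each $b\in\ca B$, the fibre $\ca E_b$ has finite limits and $U_b\colon\ca E_b\to\ca G_b$ has a right adjoint $\Gamma$.
\end{defi}

\begin{ex}\label{ex:cov}
Let $\D$ be fibrant.
\begin{enumerate}[(a)]
\item Let $q$ be the pullback of $\pi$ along the diagonal $\D_0\to\D_0\times\D_0$. An object over $Z$ is a 1-cell $C\colon Z\hto Z$. Then $\Cmd(\D)$ is a covariety with $T_1C=C\odot C$ and $T_2C=1_Z$. Coassociativity is an equation with $SC=C\odot C\odot C$, and the counit laws are equations with $S=\id$.
\item Let $q$ be the pullback of $\pi$ along $\id\times p\colon\D_0\times\Cmd(\D)\to\D_0\times\D_0$. An object over $(V,C)$, for $C$ a comonad on $Z$, is a 1-cell $K\colon V\hto Z$. Then $\Comod(\D)$ is a covariety with $T_1K=C\odot K$. Its two equations have $S=T_1T_1$ and $S=\id$.
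\end{enumerate}
Replacing $\D$ by $\D^\op$ exhibits $\Mnd(\D)^\op$ and $\Mod(\D)^\op$ as covarieties.
\end{ex}

\begin{lem}\label{lem:opfib}
Let $\ca E$ be a covariety, $x\in\ca E$ and $u\colon px\to b$. A $q$-cocartesian lifting $c\colon Ux\to u_!Ux$ of $u$ underlies a $p$-cocartesian morphism $x\to u_!x$. In particular, $p$ is an opfibration.
\end{lem}

\begin{proof}
The morphism $(T_ic)\gamma_i$ lies over $u$, so it equals $\gamma_i'c$ for a unique $\gamma_i'$ in the fibre. This defines a coalgebra $x'=u_!x$, for which $c$ is a homomorphism. For each defining equation we have $\alpha_{x'}c=(Sc)\alpha_x=(Sc)\beta_x=\beta_{x'}c$, whence $\alpha_{x'}=\beta_{x'}$ and $x'\in\ca E$. Finally, let $y\in\ca E$ and let $k\colon Ux'\to Uy$ be such that $kc$ is a homomorphism. Then $\gamma_ik$ and $(T_ik)\gamma_i'$ both lie over $qk$ and agree after $c$. So they are equal, and $k$ is a homomorphism.
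\end{proof}

The next lemma, whose argument is that of \cite{Por}, is the only place where hom-presentability is used.

\begin{lem}\label{lem:adm}
If $\D$ is hom-presentable, the four covarieties of Example~\ref{ex:cov} are admissible.
\end{lem}

\begin{proof}
For any covariety, $U_b$ creates colimits. Indeed, a colimit of underlying objects carries unique maps $\gamma_i$ making the injections homomorphisms, and it satisfies the equations because $\alpha$ and $\beta$ agree on every injection.

For comonads and comodules, $\ca G_b$ is a hom-category of $\D$, on which the functors $T_i$ and $S$ are accessible. The category $\ca E_b$ arises from it by inserting the $\gamma_i$ and equifying the pairs $\alpha,\beta$. So $\ca E_b$ is accessible by (L3). Being cocomplete, it is locally presentable by (L1), hence complete, and $U_b$ has a right adjoint by (L2).

For monads and modules, it is $\ca G_b^\op$ that is a hom-category of $\D$, and $\ca E_b^\op$ arises from it by inserters and equifiers of the same accessible functors. So $\ca E_b^\op$ is accessible and complete, hence locally presentable and cocomplete. The functor $U_b^\op$ is continuous and accessible, so it has a left adjoint.
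\end{proof}

\subsection{The lifting theorem}

\begin{thm}\label{thm:lift}
Let $\ca E$ and $\ca E'$ be covarieties with $\ca E$ admissible, and consider a commutative diagram
\[
\begin{tikzcd}
\ca E\ar[r,"U"]\ar[d,"F"'] & \ca G\ar[r,"q"]\ar[d,"F_1"] & \ca B\ar[d,"F_0"] \\
\ca E'\ar[r,"U'"'] & \ca G'\ar[r,"q'"'] & \ca B'.
\end{tikzcd}
\]
If there is an adjunction $F_1\dashv R_1$ lying over an adjunction $F_0\dashv R_0$, then there is an adjunction $F\dashv R$ lying over $F_0\dashv R_0$.
\end{thm}

\begin{proof}
Fix $y\in\ca E'$ and put $b=R_0p'y$. We work on the comma category $p\downarrow b$, whose objects are pairs $(x,u)$ with $x\in\ca E$ and $u\colon px\to b$. We write $\bar u\colon F_0px\to p'y$ for the transpose of $u$. Call a presheaf on $p\downarrow b$ \emph{good} if it is isomorphic to
\[
(x,u)\mapsto\ca E_u(x,r)\cong\ca E_b(u_!x,r)
\]
for some $r\in\ca E_b$, that is, if it is represented by $(r,\id_b)$. By the Yoneda lemma, the maps between two such presheaves are the morphisms of $\ca E_b$. Since $\ca E_b$ has finite limits and $\ca E_b(u_!x,-)$ preserves them, finite limits of good presheaves are good.

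For each $w\in\ca G'_{p'y}$, the presheaf $(x,u)\mapsto\ca G'_{\bar u}(U'Fx,w)$ is good, because
\[
\ca G'_{\bar u}(F_1Ux,w)\cong\ca G_u(Ux,R_1w)\cong\ca E_u(x,\Gamma R_1w).
\]
The first bijection is transposition. The second is given, from right to left, by composition with the counit of $U_b\dashv\Gamma$. It is bijective for $u=\id$, and hence for all $u$ by Lemma~\ref{lem:opfib}.

By the definition of homomorphisms, we have an equalizer
\[
\ca E'_{\bar u}(Fx,y)\longrightarrow\ca G'_{\bar u}(U'Fx,U'y)\rightrightarrows\prod_i\ca G'_{\bar u}(U'Fx,T'_iU'y),
\]
whose parallel maps send $f$ to $(\gamma_if)_i$ and to $((T'_if)\gamma_i)_i$. It is natural in $(x,u)$, as $F$ sends homomorphisms to homomorphisms. The last two terms are good, so the first is too: there is an object $Ry\in\ca E_b$ with natural bijections $\ca E'_{\bar u}(Fx,y)\cong\ca E_u(x,Ry)$. Summing over $u$ gives a bijection $\ca E'(Fx,y)\cong\ca E(x,Ry)$, natural in $x$, which lies over the transposition of $F_0\dashv R_0$. So the objects $Ry$ form a right adjoint to $F$. Its action on morphisms is defined by transposition, and therefore lies over that of $R_0$.
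\end{proof}

\section{Enrichment of monads in comonads and of modules in comodules}\label{sec:enrich}

Throughout this section, $\D$ is fibrant, braided monoidal closed and hom-presentable. We apply Theorem~\ref{thm:lift} first to comonads and then to comodules, and read off the enrichments.

\subsection{The six adjoints}

\begin{prop}\label{prop:six}
There are natural bijections
\begin{gather*}
\Cmd(\D)(C\ot D,E)\cong\Cmd(\D)(C,\Hom(D,E)),\\
\Mnd(\D)(C\triangleright A,B)\cong\Mnd(\D)(A,H(C,B))\cong\Cmd(\D)(C,P(A,B)),\\
\Comod(\D)(K\ot L,J)\cong\Comod(\D)(K,\Hom(L,J)),\\
\Mod(\D)(K\oslash M,N)\cong\Mod(\D)(M,H(K,N))\cong\Comod(\D)(K,Q(M,N)).
\end{gather*}
The first three lie over the corresponding bijections in $\D_0$. The last three lie over the first three along the projections, and over the corresponding bijections in $\D_0$ along $\src$.
\end{prop}

\begin{proof}
For a fixed horizontal 1-cell $W$, the braided closed category $\D_1$ has three adjunctions:
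\[
\begin{array}{l@{\qquad}l}
\text{left adjoint} & \text{right adjoint}\\[2pt]
-\ot W\colon\D_1\to\D_1 & H(W,-)\\
H(-,W)\colon\D_1\to\D_1^\op & H(-,W)\\
H(W,-)\colon\D_1^\op\to\D_1^\op & -\ot W.
\end{array}
\]
Choose one. Its left adjoint has the form $F\colon\dc A_1\to\dc A'_1$, where each of $\dc A,\dc A'$ is $\D$ or $\D^\op$. As $\src$ and $\tgt$ preserve transposition and the braiding, the adjunction lies along $\pi$ over the product of the analogous adjunctions $F_\src\dashv R_\src$ and $F_\tgt\dashv R_\tgt$, with parameters $\src W$ and $\tgt W$. We shall use the following observation: if two adjunctions lie over a third, then they induce componentwise an adjunction between the pullback categories, which lies over both.

Suppose first that $W$ is a comonad, or a monad in the case of the second row. By Lemma~\ref{lem:conv}, $F$ lifts to $F_\Cmd\colon\Cmd(\dc A)\to\Cmd(\dc A')$. Here $F_\src=F_\tgt$, and $F_\tgt\dashv R_\tgt$ lies over the product adjunction along the diagonals. The observation gives an adjunction between the categories $\ca G$ of Example~\ref{ex:cov}(a), lying over $F_\tgt\dashv R_\tgt$. By Lemma~\ref{lem:adm} and Theorem~\ref{thm:lift}, there is an adjunction $F_\Cmd\dashv R_\Cmd$ over $F_\tgt\dashv R_\tgt$. The three rows give $\Hom$, $P$ and $\triangleright$ respectively.

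Suppose next that $W$ is a comodule, or a module in the case of the second row, and let $F_\Cmd\dashv R_\Cmd$ be the adjunction just obtained from its (co)monad. By Lemma~\ref{lem:conv}, $F$ lifts to $\Comod(\dc A)\to\Comod(\dc A')$. The adjunction $F_\src\times F_\Cmd\dashv R_\src\times R_\Cmd$ lies over $F_\src\times F_\tgt\dashv R_\src\times R_\tgt$ along $\id\times p$. The observation now gives an adjunction between the categories $\ca G$ of Example~\ref{ex:cov}(b). By Lemma~\ref{lem:adm} and Theorem~\ref{thm:lift}, the lifted functor has a right adjoint over $R_\src\times R_\Cmd$. The three rows give $\Hom$, $Q$ and $\oslash$.

Finally, each family of adjoints extends uniquely to a functor of the parameter $W$, so that the bijections are natural in all variables \cite[\S IV.7, Thm.~3]{ML}. The extension is defined by transposition, so it too commutes with the projections.
\end{proof}

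\begin{rmk}
The construction is explicit. Let $A,B$ be monads on $X,Y$, with modules $M\colon U\hto X$ and $N\colon T\hto Y$. Writing $P=P(A,B)$, we have equalizers
\begin{gather*}
P\longrightarrow\Gamma H(A,B)\rightrightarrows\Gamma H(A\odot A,B)\times\Gamma H(1_X,B),\\
Q(M,N)\longrightarrow P\odot H(M,N)\rightrightarrows P\odot H(A\odot M,N).
\end{gather*}
The first is taken among comonads on $H(X,Y)$, with $\Gamma$ the cofree comonad. The second is taken among $P$-comodules with source $H(U,T)$. Dually, $C\triangleright A$ and $K\oslash M$ are quotients of the free monad on $A\ot C$ and of the free $(C\triangleright A)$-module on $M\ot K$.
\end{rmk}

\subsection{Enrichment}

\begin{thm}[Sweedler theory for (co)monads and (co)modules]\label{thm:main}
Let $\D$ be a fibrant, braided monoidal closed double category which is locally presentable, or merely hom-presentable.
\begin{enumerate}
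\item $\Cmd(\D)$ and $\Comod(\D)$ are braided monoidal closed, and the projections $\Comod(\D)\to\Cmd(\D)$ and $\Cmd(\D)\to\D_0$ are monoidal opfibrations.
\item $\Mnd(\D)$ is tensored and cotensored enriched in $\Cmd(\D)$, and $\Mod(\D)$ is tensored and cotensored enriched in $\Comod(\D)$. In both cases the cotensors are given by $H$.
\item The fibration $\Mnd(\D)\to\D_0$ is enriched in $\Cmd(\D)\to\D_0$, and the fibration $\Mod(\D)\to\Mnd(\D)$ is enriched in $\Comod(\D)\to\Cmd(\D)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:hom}, $\D$ is hom-presentable in either case.

(1) The two categories are braided monoidal by Lemma~\ref{lem:conv} and closed by Proposition~\ref{prop:six}. The projections are strict monoidal. They are opfibrations by Lemma~\ref{lem:opfib}, composed in the case of comodules with the opfibration $\D_0\times\Cmd(\D)\to\Cmd(\D)$.

A morphism $c\colon x\to x'$ over $v$ is cocartesian exactly when the precomposition map $\ca E_u(x',y)\to\ca E_{uv}(x,y)$ is bijective for all $u$ and $y$. Since $-\ot L\dashv\Hom(L,-)$ lies over an adjunction on the base, transposition identifies this map for $c\ot L$ and $y$ with the one for $c$ and $\Hom(L,y)$. So $-\ot L$ preserves cocartesian morphisms. By the braiding, so does $L\ot-$, and hence so does $\ot$.

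(2) Apply Proposition~\ref{prop:action} to the actions of Lemma~\ref{lem:conv} and the bijections of Proposition~\ref{prop:six}.

(3) The functors $\Mnd(\D)\to\D_0$ and $\Mod(\D)\to\Mnd(\D)$ are fibrations, by the first paragraph of (1) applied to $\D^\op$. Enrich $\D_0$ in itself through its action $H$. By Proposition~\ref{prop:six}, the projections carry the hom functor $Q$ to $P$ and $P$ to $H$, and they commute with transposition. By Lemma~\ref{lem:conv}, they preserve $\ot$, $H$, $\chi$, $\nu$ and the braiding. Identities and composition are built from these data alone, as in \eqref{eq:comp}, so they are preserved as well.
\end{proof}

Knowing the sources of the adjoints, we also obtain the restriction to ordinary enriched modules that is outlined in \cite[Rem.~4.2.7]{AV}.

\begin{cor}
Let $\ca V$ be symmetric monoidal closed and locally presentable. Then Theorem~\ref{thm:main} applies to the double category $\VMat$ of matrices, whose monads are $\ca V$-categories. The tensored and cotensored enrichment of modules in comodules restricts to those whose source is a singleton.
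\end{cor}

\begin{proof}
The double category $\VMat$ is fibrant and symmetric monoidal closed \cite[\S\S3.1, 3.2]{AV}. Its hom-categories are powers of $\ca V$, and composition is cocontinuous in each variable, so it is hom-presentable. The (co)modules with singleton source form full subcategories. By Proposition~\ref{prop:six}, the operations $\ot$, $H$, $\Hom$, $Q$ and $\oslash$ act on sources by products and exponentials of sets, so they preserve these subcategories.
\end{proof}

\section{The bound on ranks}\label{sec:rank}

We show that Theorem~\ref{thm:main} fails if the cardinal $\lambda$ in Definition~\ref{def:lp} may depend freely on $M$. We first build a monoidal category whose monoids lack a coproduct, and then a double category in which that coproduct would be a tensor.

\subsection{A monoidal category of graphs}

Let $\Phi(S,S')$ be the set of bijections between a subset of $S$ and a subset of $S'$. A pair of functions sends such a bijection to its image if both are injective on the subsets concerned, and to the empty bijection otherwise. This defines a functor $\Phi\colon\Set\times\Set\to\Set$ with $|\Phi(S,S')|\geq2^{\min(|S|,|S'|)}$. For regular $\lambda>|S|$, the functors $\Phi(S,-)$ and $\Phi(-,S)$ preserve $\lambda$-filtered colimits, since their elements involve fewer than $\lambda$ points, and a failure of injectivity in the colimit already occurs at some stage.

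For a vertex $x$ of a directed multigraph $G$, let $Lx=\sum_yG(x,y)\times G(y,x)$ be the set of closed paths of length two at $x$. Let $G\star G'$ be the disjoint union of $G$ and $G'$, with a set $\Phi(Lx,Lx')$ of new edges from each $x\in G$ to each $x'\in G'$. No edges lead back, so the sets $Lx$ are unchanged. Hence every bracketing of $G_1\star\dots\star G_n$ is the disjoint union with these new edges from $G_i$ to $G_j$ for all $i<j$. So $(\Grph,\star,\emptyset)$ is a monoidal category, and $G\star-$ and $-\star G$ preserve $\lambda$-filtered colimits for regular $\lambda>|G|$.

The multiplication of a monoid $G$ is the identity on both copies of $G$, by the unit laws, and associativity is then automatic. So a monoid is a graph with arbitrary maps $m_{xy}\colon\Phi(Lx,Ly)\to G(x,y)$. The next argument is a variant of Lambek's lemma \cite{Lam}.

\begin{lem}\label{lem:nocoprod}
The terminal monoid $1$ in $(\Grph,\star)$ has no coproduct with itself.
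\end{lem}

\begin{proof}
Suppose that $G$ is such a coproduct, with injections at the vertices $x_0,x_1$. These vertices are distinct, because the graph on two vertices with exactly one edge for each ordered pair is a monoid, and $1$ maps to either vertex.

Let $G'$ have the same vertices and loops as $G$, and put $G'(x,y)=\Phi(Lx,Ly)$ for $x\neq y$, with $L$ computed in $G$. The maps $m_{xy}$ define a graph morphism $r\colon G'\to G$ that is the identity on vertices and loops. It becomes a monoid morphism if we set $m'_{xy}=\Phi(Lr,Lr)$ for $x\neq y$ and $m'_{xx}=m_{xx}\Phi(Lr,Lr)$. As $r$ is bijective on loops, both injections lift to monoid morphisms $1\to G'$. So $r$ has a section $j$ that is a monoid morphism. For $x\neq y$ we obtain $jm_{xy}=m'_{xy}\Phi(Lj,Lj)=\id$, so $m_{xy}$ is injective.

Let $n=|G(x_0,x_1)\times G(x_1,x_0)|$. Both $Lx_0$ and $Lx_1$ have at least $n$ elements, and $G(x_1,x_0)$ is non-empty since $\Phi$ is never empty. Hence $n\geq|G(x_0,x_1)|\geq2^n$, which is absurd.
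\end{proof}

\subsection{Labelled spans}

\begin{prop}\label{prop:counter}
There is a fibrant symmetric monoidal closed double category $\D$ that satisfies Definition~\ref{def:lp} with $\lambda$ depending on $M$, in which the actions $H$ on monads and on modules do not admit tensors.
\end{prop}

\begin{proof}
Let $\dc L$ be the double category of spans of sets in which each element $m$ of the apex is labelled by a graph $G_m$. A 2-cell is a morphism of spans $f$ together with graph morphisms $G_m\to G_{fm}$. Spans compose by pullback, a pair $(m',m)$ being labelled by $G_{m'}\star G_m$, and identity spans are labelled by $\emptyset$. Put $\D=\Span\times\dc L$, and write its objects and 1-cells as $X=(X^0,X^1)$ and $M=(M^0,M^1)$. It is fibrant, with liftings formed as for spans and labels retained.

A family of graphs indexed by $M^1$ is a diagram of sets $E\rightrightarrows V\to M^1$ with equal composites. So $\D_0$ and $\D_1$ are presheaf categories, and $\src,\tgt$ are restriction functors, which have both adjoints. Composition with $M$ on either side preserves $\lambda$-filtered colimits as soon as $\lambda$ exceeds the size of every label of $M$.

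On objects and on spans, define
\[
X\ot Y=(X^0\times Y^0,\;X^0\times Y^1+X^1\times Y^0),\qquad I=(1,\emptyset),
\]
where a pair in the second component takes the label of its labelled member. This symmetric tensor product on $\Set^2$ preserves pullbacks, so it makes the spans in $\Set^2$ a symmetric monoidal double category. All its constraints match elements with equal labels, so $\D$ is symmetric monoidal. Separating the three summands shows that $\D$ is closed, with
\[
H(X,Y)=\bigl(\D_0(X,Y),\,\Set(X^0,Y^1)\bigr),\qquad H(M,N)=\bigl(\D_1(M,N),\,\Span_1(M^0,N^1)\bigr).
\]
Here the legs of $H(M,N)$ send a 2-cell to its two vertical boundaries, and a morphism of underlying spans $c\colon M^0\to N^1$ is labelled by $\prod_{m\in M^0}G_{cm}$.

The monoids in $(\Grph,\star)$ form a full subcategory of $\Mnd(\D)$, namely that of the monads whose carrier and apex are both $(\emptyset,1)$. Let $A$ be the terminal monoid, and let $C$ be the comonad $1_I+1_I$ on $I$. For a monad $B$ on $Y$, the two comonad morphisms $1_I\to C$ exhibit $H(C,B)$ as the product $B\times B$ in $\D(Y,Y)$. So a monad morphism $A\to H(C,B)$ is a pair of monad morphisms $A\to B$ with the same vertical 1-cell.

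Suppose that a universal such pair $A\rightrightarrows T$ exists. Both morphisms pick out the same point of the carrier of $T$, and the unit element at that point. The label $G$ of this element is a monoid, and both morphisms factor through the monomorphism of monads $k\colon G\to T$. By universality $k$ has a section, so it is invertible. Then $G$ is a coproduct $1+1$ of monoids, contrary to Lemma~\ref{lem:nocoprod}. Thus $C\triangleright A$ does not exist.

Finally, let $K$ and $M$ be the empty $C$-comodule and the empty $A$-module, with source $(\emptyset,\emptyset)$. Then $\Mod(\D)(M,H(K,N))\cong\Mnd(\D)(A,H(C,B))$ for every $B$-module $N$. The projection $\Mod(\D)\to\Mnd(\D)$ has a right adjoint, which sends $B$ to the terminal 1-cell $(1,1)\hto Y$ with its unique $B$-action. Taking $N$ of this form shows that the monad of $K\oslash M$ would be $C\triangleright A$. So $K\oslash M$ does not exist either.
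\end{proof}

\end{document}
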